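# Smooth core components by orders of vanishing: a short proof of Živanović's theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Živanović proved that $N$ commuting weight-one conical $\mathbb C^*$-actions on a holomorphic symplectic variety give $N$ smooth components of its core, and hence $N$ non-isotopic closed exact Lagrangians. We prove this by extending the action to $t=0$ and $t=\infty$ at a general point and comparing powers of $t$. The proof uses no Białynicki-Birula decomposition, weight spaces, linearisation or Kähler metric.

## 1. The theorem

Let $M$ be a smooth connected quasi-projective complex variety of dimension $2n>0$, with a holomorphic symplectic form $\omega$. An algebraic $\mathbb C^*$-action $\varphi$ on $M$ is *conical of weight* $s\ge1$ if

- its fixed locus is compact;
- $\lim_{t\to0}\varphi_t(x)$ exists in $M$ for every $x$ (the limit is then a fixed point);
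- $\varphi_t^*\omega=t^s\omega$.

Its *core* is
$$C=\{x\in M:\ \lim_{t\to\infty}\varphi_t(x)\text{ exists in }M\}.$$
Let $E_\varphi=\frac{d}{dt}\big|_{t=1}\varphi_t$ be the generating holomorphic vector field, and put $\lambda_\varphi=\frac1s\,\iota_{E_\varphi}\omega$. Cartan's formula gives $d\lambda_\varphi=\omega$. Topological terms refer to the classical topology unless we say "Zariski".

**Theorem.** *Let $\varphi$ be a conical action of any weight, with core $C$. Let $\psi^1,\dots,\psi^N$ be distinct, pairwise commuting conical actions of weight one.*

*(a) The core $C$ has $N$ distinct smooth irreducible components $L_1,\dots,L_N$. They are compact $\varphi$-invariant complex Lagrangian submanifolds.*

*(b) The form $\lambda_\varphi$ restricts to zero on each $L_j$, and the classes $[L_j]\in H_{2n}(M;\mathbb R)$ are linearly independent. Hence, for every $c\in\mathbb C^*$, the $L_j$ are pairwise non-isotopic closed exact Lagrangians for the real symplectic form $\operatorname{Re}(c\omega)=d\operatorname{Re}(c\lambda_\varphi)$.*

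Part (a) is the main theorem of [Ž] (Theorem 1.9, restated as Theorem 5.9). Part (b) is its Corollary 1.11. The Floer-theoretic applications in [Ž, Theorems 1.13 and 1.17] are not treated here.

### Previous work

The proof in [Ž] begins with a smooth equivariant completion of $M$, obtained from Sumihiro's theorem and functorial resolution of singularities. It then uses:

- the Białynicki-Birula decomposition [BB] and Nakajima's weight argument [N, Theorem 5.8], to identify the components of the core;
- the Carrell–Goresky homology decomposition and a moment map, to find a component that is fixed pointwise (the moment map can be omitted, see [Ž, Remark 5.3]);
- an invariant Kähler metric and equivariant tubular neighbourhoods, to show that different actions fix different components;
- the retraction of $M$ onto its core, due to Hausel and Rodriguez-Villegas [HRV], to prove non-isotopy.

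I know of no other written proof. The shortest route I know through existing results takes the fixed component of the open Białynicki-Birula cell, applies the description of the cells in [HH, §2] or [BDMN, §2], and compares two actions by linearising them at a fixed point. That route still needs the Białynicki-Birula theorem and linearisation. The recent treatment of core components in [MŽ, §2] also rests on Białynicki-Birula theory.

### What is new

We replace this structure theory by one elementary extension lemma and two computations.

- **Existence.** The Jacobian determinant of a weight-one action vanishes to order exactly $n$ at $t=0$. So the limits of general points sweep out a variety of dimension at least $n$. Its Zariski tangent spaces are isotropic, which forces it to be smooth.
- **Distinctness.** The Liouville forms of two commuting weight-one actions differ by $dh$, where $h$ has weight one. If the actions give the same variety, then $h=O(t^2)$ along general orbits, so $h=0$.

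Section 2 gives the whole proof of (a) when the $\psi^j$ commute with $\varphi$. This is the case covered by the argument in [Ž] (see Definition 5.7 there). Section 3 proves (b) without retracting $M$ onto $C$. Section 4 removes the assumption that the $\psi^j$ commute with $\varphi$. The wording of [Ž, Theorem 1.9] allows this generality, but its proof does not address it.

Several ideas are borrowed. Proving isotropy by letting $t\to\infty$ follows [N] and [Ž, Lemma 3.3]; we observe that it suffices to do so generically. The exactness argument is that of [Ž, Lemma 6.3], credited there to Hitchin and to [BGL]. Lemma 2 uses the classical absorbing-set argument from dissipative dynamics [Ha]; compactness of the core was proved differently in [HRV]. Section 4 is a variant of Moser's trick. No result from the references is used in the proofs, which need only textbook facts.

## 2. Smooth components

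Fix any projective variety $\overline M$ containing $M$ as a dense Zariski-open subset. It may be singular, and the actions need not extend to it.

**Lemma 1.** *Let $\psi$ be an algebraic $\mathbb C^*$-action on $M$, and let $Y\subset M$ be an irreducible subvariety. There is a smooth dense Zariski-open subset $Y^\circ\subset Y$ such that $(t,x)\mapsto\psi_t(x)$ extends to a morphism $\mathbb P^1\times Y^\circ\to\overline M$.*

*Proof.* A rational map from a smooth variety to a projective variety is regular outside a closed subset of codimension at least two. For $\mathbb P^1\times Y_{\rm reg}\dashrightarrow\overline M$, that subset has dimension less than $\dim Y$. Remove the Zariski closure of its projection from $Y_{\rm reg}$. ∎

We write $\psi_0$ and $\psi_\infty$ for the extension at $t=0$ and $t=\infty$. Taking $Y$ to be a point shows that every orbit has limits in $\overline M$. Therefore:

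$$\text{if }\{\varphi_t(x):t\in[1,\infty)\}\text{ lies in a compact subset of }M,\text{ then }x\in C.\tag{1}$$

Now let $\psi$ be conical of weight one. Lemma 1 with $Y=M$ gives a morphism $\psi_0:M^\circ\to M$ with values in the fixed locus. Define
$$F_\psi=\text{the Zariski closure of }\psi_0(M^\circ)\text{ in }M.$$
This variety is irreducible, fixed pointwise by $\psi$, and hence compact. It does not change if $M^\circ$ is replaced by a smaller dense Zariski-open set.

**Step 1. $F_\psi$ is a smooth Lagrangian.**

Fix $x\in M^\circ$ and holomorphic coordinates near $x$ and near $\psi_0(x)$. The Jacobian matrix $J(t)$ of $\psi_t$ at $x$ is holomorphic in $t$ near $0$. The form $\omega^n$ vanishes nowhere and $\psi_t^*\omega^n=t^n\omega^n$. So $\det J(t)$ vanishes to order exactly $n$ at $t=0$.

If $J(0)$ has a $k$-dimensional kernel, then in a suitable basis $k$ columns of $J(t)$ are divisible by $t$. Hence $k\le n$. Thus $\psi_0$ has rank at least $n$, and $\dim F_\psi\ge n$.

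Let $p$ be any point of $F_\psi$. Since $\psi_t$ is the identity on $F_\psi$, it fixes all vectors $u,v$ in the Zariski tangent space $T_pF_\psi$. So $\omega(u,v)=t\,\omega(u,v)$ for all $t$, and $T_pF_\psi$ is isotropic. Therefore
$$n\le\dim F_\psi\le\dim T_pF_\psi\le n.$$
Equality holds throughout, so $F_\psi$ is smooth and Lagrangian at $p$.

**Step 2. If weight-one conical actions $\psi,\psi'$ commute and $F_\psi=F_{\psi'}$, then $\psi=\psi'$.**

Write $E=E_\psi$, $E'=E_{\psi'}$ and $h=\omega(E',E)$. The map $\psi_t$ preserves $E$ and $E'$ and multiplies $\omega$ by $t$. Hence $h\circ\psi_t=t\,h$ and $\psi_t^*\lambda_{\psi'}=t\,\lambda_{\psi'}$. By Cartan's formula,
$$\lambda_{\psi'}=\mathcal L_E\lambda_{\psi'}=\iota_E\omega+d\big(\lambda_{\psi'}(E)\big)=\lambda_\psi+dh.$$

Let $x\in M^\circ$. Both $E$ and $E'$ vanish at $\psi_0(x)\in F_\psi=F_{\psi'}$. So both are $O(t)$ along the holomorphic curve $t\mapsto\psi_t(x)$, and
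$$t\,h(x)=h(\psi_t(x))=O(t^2)\qquad(t\to0).$$
Thus $h=0$ on $M^\circ$, and so on $M$. It follows that $\lambda_\psi=\lambda_{\psi'}$. Hence $E=E'$ and $\psi=\psi'$.

**Step 3. The Zariski closure of $C$ in $M$ has dimension at most $n$.**

Let $Y$ be an irreducible component of this closure, so that $C\cap Y$ is Zariski dense in $Y$. Apply Lemma 1 to $\varphi$ and $Y$. The set
$$Y'=C\cap Y^\circ=\varphi_\infty^{-1}(M)$$
is nonempty and Zariski open in $Y$. On $Y'$, the forms $\varphi_t^*\omega=t^s\,\omega|_{Y'}$ converge to $\varphi_\infty^*\omega$ as $t\to\infty$. Since $s>0$, this forces $\omega|_{Y'}=0$. So $\dim Y\le n$.

Together with (1), this shows:

$$\text{every compact irreducible }\varphi\text{-invariant subvariety of dimension }n\text{ is a component of }C.\tag{2}$$

**Step 4. $F_\psi$ is invariant under every algebraic automorphism $g$ of $M$ that commutes with $\psi$.**

On the dense Zariski-open set $M^\circ\cap g^{-1}(M^\circ)$ we have $g\circ\psi_0=\psi_0\circ g$. Taking Zariski closures of the images gives $g(F_\psi)=F_\psi$.

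**Proof of (a) when the $\psi^j$ commute with $\varphi$.** Put $L_j=F_{\psi^j}$. These are compact smooth Lagrangians by Step 1, distinct by Step 2, and $\varphi$-invariant by Step 4. By (2) they are irreducible components of $C$. ∎

Since $\psi^j$ fixes $L_j$ pointwise, these are the "minimal components" of [Ž, Definition 5.7].

## 3. Exactness and non-isotopy

Let $L$ be a compact complex Lagrangian submanifold. Since $TL$ is its own $\omega$-orthogonal,
$$\lambda_\varphi|_L=0\iff E_\varphi\text{ is tangent to }L\iff L\text{ is }\varphi\text{-invariant}.\tag{3}$$
So the exactness claim in (b) follows from (a). For the homological claim we push chains towards the core. In this section $t$ and $u$ are positive real numbers.

**Lemma 2.** *The core $C$ is a compact subvariety. If $K\subset M$ is compact and $W$ is an open neighbourhood of $C$, then $\varphi_t(K)\subset W$ for all small $t$.*

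*Proof.* Enlarge $K$ to a compact neighbourhood of the fixed locus. Each $x\in K$ has $\varphi_t(x)\in\operatorname{int}K$ for some $t\le\frac12$, and the same $t$ works near $x$. By compactness, $t$ can always be chosen in a fixed interval $[\delta,\frac12]$ with $\delta>0$. Iterating these returns to $K$ shows that
$$B:=\bigcup_{0<u\le1}\varphi_u(K)=\bigcup_{\delta\le u\le1}\varphi_u(K).$$
So the sets $\varphi_t(B)=\bigcup_{u\le t}\varphi_u(K)$ are compact, and they decrease as $t\downarrow0$.

Their intersection lies in $C$ by (1). Conversely, if $x\in C$ then $\varphi_{1/u}(x)$ tends to a fixed point as $u\to0$. So $x\in\varphi_u(K)$ for all small $u$. Hence $C=\bigcap_t\varphi_t(B)$. It follows that $C$ is compact and that $\varphi_t(K)\subset\varphi_t(B)\subset W$ for small $t$.

Finally, in Step 3 the nonempty Zariski-open set $Y'\subset C$ is dense in $Y$. As $C$ is closed, it contains $Y$. So $C$ equals its Zariski closure. ∎

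**Proof that (a) implies (b).** Suppose $\sum m_j[L_j]=0$ in $H_{2n}(M;\mathbb R)$. By symmetry it suffices to show that $m_1=0$.

Choose a point of $L_1$ on no other component of $C$. Around it, choose coordinates $(z,w)\in\mathbb C^n\times\mathbb C^n$ in which the compact box $P=\{|z|\le1,\ |w|\le1\}$ meets $L_1$ in $\{w=0\}$ and misses the other components. Then
$$W=M\setminus\{|z|\le1,\ |w|=1\}$$
is an open neighbourhood of $C$.

Take a real $2n$-form in the variable $z$, compactly supported in $\{|z|<1\}$, with integral $1$. Pull it back to the interior of $P$ and extend by zero. This gives a smooth closed form $\eta$ on $W$ with $\int_{L_1}\eta=1$ and $\int_{L_j}\eta=0$ for $j\ne1$.

The cycle $\sum m_jL_j$ bounds a compactly supported chain. By Lemma 2, some $\varphi_t$ moves this chain into $W$. Since $\varphi_t$ maps each $L_j$ biholomorphically onto itself, $\sum m_j[L_j]=0$ in $H_{2n}(W;\mathbb R)$. Pairing with $\eta$ gives $m_1=0$.

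Isotopic closed connected oriented submanifolds have the same homology class up to sign. So the $L_j$ are pairwise non-isotopic. ∎

## 4. Actions that do not commute with $\varphi$

In general $F_{\psi^j}$ need not lie in $C$. For example, take $M=A\times\mathbb C$ with $A$ an elliptic curve and $\omega=dw\wedge dz$. The weight-one actions $w\mapsto tw$ and $w\mapsto1+t(w-1)$ have disjoint cores. A translation identifies them, and the next lemma generalises that translation.

**Lemma 3.** *For any two conical actions $\varphi$ and $\psi$, there are a biholomorphism $g$ of $M$ and a holomorphic function $f$ with $g^*\lambda_\varphi=\lambda_\psi-df$. In particular $g^*\omega=\omega$.*

*Proof.* The holomorphic $1$-form $\alpha=\lambda_\psi-\lambda_\varphi$ is closed. Let $\beta$ be the average of $\varphi_u^*\alpha$ over $|u|=1$. It is closed, holomorphic and $S^1$-invariant, hence $\varphi$-invariant by the identity theorem. It has the same periods as $\alpha$, so $\alpha-\beta=df$ with $f$ holomorphic.

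Define a holomorphic vector field $X$ by $\iota_X\omega=\beta$. Then $\varphi_t^*X=t^{-s}X$, where $s$ is the weight of $\varphi$.

We claim that the real-time flow $g_\tau$ of $X$ is complete. On a compact neighbourhood $K$ of the fixed locus of $\varphi$, it is defined for $|\tau|<\varepsilon$, for some $\varepsilon>0$. Every point of $M$ has the form $\varphi_t(x)$ with $x\in K$ and real $t\ge1$. The integral curve of $X$ through that point is
$$\tau\longmapsto\varphi_t\big(g_{\tau/t^s}(x)\big),$$
which is again defined for $|\tau|<\varepsilon$. A uniform existence time gives completeness.

Now $\lambda_\varphi(X)=-\beta(E_\varphi)/s$, and $d(\beta(E_\varphi))=\mathcal L_{E_\varphi}\beta=0$. Cartan's formula therefore gives
$$\mathcal L_X\lambda_\varphi=\iota_X\omega=\beta,\qquad \mathcal L_X\beta=d(\omega(X,X))=0.$$
Hence $g_\tau^*\lambda_\varphi=\lambda_\varphi+\tau\beta$. Take $g=g_1$. ∎

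**Proof of (a) in general.** By Steps 1, 2 and 4, the $F_j=F_{\psi^j}$ are distinct compact connected complex Lagrangians, all invariant under $\psi=\psi^1$. So $\lambda_\psi|_{F_j}=0$, by (3) applied to $\psi$.

Take $g$ and $f$ from Lemma 3. The holomorphic function $f$ is constant on each $F_j$. So $\lambda_\varphi$ restricts to zero on the distinct compact Lagrangians $L_j=g(F_j)$, and by (3) they are $\varphi$-invariant. They are compact connected complex submanifolds of a projective space, hence irreducible subvarieties by Chow's theorem. By (2) they are irreducible components of $C$. ∎

With Section 3, this proves the Theorem.

## References

[BB] A. Białynicki-Birula, *Some theorems on actions of algebraic groups*, Ann. of Math. 98 (1973), 480–497.

[BDMN] G. Bellamy, C. Dodd, K. McGerty, T. Nevins, *Categorical cell decomposition of quantized symplectic algebraic varieties*, arXiv:1311.6804.

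[BGL] I. Biswas, N. L. Gammelgaard, M. Logares, *Bohr–Sommerfeld Lagrangians of moduli spaces of Higgs bundles*, J. Geom. Phys. 94 (2015), 179–184.

[Ha] J. K. Hale, *Asymptotic Behavior of Dissipative Systems*, Math. Surveys Monogr. 25, Amer. Math. Soc., 1988.

[HH] T. Hausel, N. Hitchin, *Very stable Higgs bundles, equivariant multiplicity and mirror symmetry*, arXiv:2101.08583.

[HRV] T. Hausel, F. Rodriguez-Villegas, *Cohomology of large semiprojective hyperkähler varieties*, Astérisque 370 (2015), 113–156.

[MŽ] A. Minets, F. Živanović, *Equivariant multiplicities and mirror symmetry for Hilbert schemes*, arXiv:2602.14897.

[N] H. Nakajima, *Instantons on ALE spaces, quiver varieties, and Kac–Moody algebras*, Duke Math. J. 76 (1994), 365–416.

[Ž] F. Živanović, *Exact Lagrangians from contracting $\mathbb C^*$-actions*, arXiv:2206.06361 (June 2022).
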